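\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\abs}[1]{\lvert #1\rvert}

\title{Universal sets of vectors and drawings with few slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The slope number of a graph is the least number of edge slopes in a
straight-line drawing of it. We construct a set of $O(n^{1-2/\Delta})$ vectors
that suffices for drawing the edges of every $n$-vertex graph of maximum degree
$\Delta\geq 3$, and use it to answer a question of Dujmovi\'c, Suderman and Wood,
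who asked whether graphs of bounded degree have sublinear slope number. We also
show that for $\Delta\geq 6$ almost every $\Delta$-regular graph needs at least
$n^{1-2/(\Delta-2)-o(1)}$ slopes.
\end{abstract}

\section{Introduction}
A \emph{drawing} of a graph places its vertices at distinct points of the plane
and represents each edge by a straight segment. Edges may cross, but no edge may
contain a vertex other than its two ends. The \emph{slope number} of a graph,
introduced by Wade and Chu \cite{wc}, is the least number of distinct edge slopes
in a drawing of it. The regular $n$-gon shows that $n$ slopes suffice for every
graph on $n$ vertices. On the other hand, a vertex of degree $\Delta$ forces at
least $\Delta/2$ slopes.

In this paper we study the slope number of graphs of bounded degree. Let
$s_\Delta(n)$ be the largest slope number of an $n$-vertex graph of maximum degree
at most $\Delta$. For $\Delta=3$ this quantity is bounded \cite{kppt}, and in fact
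four slopes are enough \cite{mp}. For $\Delta\geq 5$ it is unbounded, as was shown
independently by Bar\'at, Matou\v{s}ek and Wood \cite{bmw} and by Pach and
P\'alv\"olgyi \cite{pp}. The best lower bounds, due to Pach and P\'alv\"olgyi
\cite{pp} and to Dujmovi\'c, Suderman and Wood \cite{dsw} respectively, are
\begin{equation}\label{old}
s_\Delta(n)\geq n^{\frac12-\frac{1}{\Delta-2}-o(1)}
\qquad\text{and}\qquad
s_\Delta(n)\geq n^{1-\frac{8}{\Delta+4}-o(1)}.
\end{equation}
Good upper bounds are known under additional assumptions. For example, $O(\log n)$
slopes suffice if both the degree and the treewidth are bounded \cite{dsw}. Without
such assumptions we know of no earlier bound better than linear, for any
$\Delta\geq 4$. The following was asked in \cite{dsw}.
\begin{question}
Does every $n$-vertex graph of bounded degree have slope number $o(n)$?
\end{question}

We show that the answer is yes, with a saving of a power of $n$.
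\begin{theorem}\label{upperthm}
For every $\Delta\geq 3$ there is a constant $C$ such that
$s_\Delta(n)\leq Cn^{1-2/\Delta}$ for all $n$.
\end{theorem}

The proof controls the lengths of the edges along with their slopes, and the same
slopes and lengths work for all graphs at once. To state this we need a definition.
\begin{definition}
The \emph{edge vectors} of a drawing $p\colon V(G)\to\R^2$ are the vectors
$p(u)-p(v)$ with $u$ and $v$ adjacent. A set $U\subset\R^2$ is
\emph{$(n,\Delta)$-universal} if every $n$-vertex graph of maximum degree at most
$\Delta$ has a drawing all of whose edge vectors lie in $U$.
\end{definition}
\begin{theorem}\label{vectorthm}
For every $\Delta\geq 3$ there are constants $C,c>0$ such that the following hold.
\begin{enumerate}
\item\label{vectorupper} For every $n$ there is an $(n,\Delta)$-universal set of
size at most $Cn^{1-2/\Delta}$.
\item\label{vectorlower} Almost every $\Delta$-regular graph on $n$ vertices has at
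least $cn^{1-2/\Delta}$ distinct edge vectors in each of its drawings.
\end{enumerate}
\end{theorem}
\noindent
Part~\ref{vectorupper} contains Theorem~\ref{upperthm}. It also shows that
$O(n^{1-2/\Delta})$ distinct edge lengths suffice. This bounds the
\emph{distance number} of Carmi, Dujmovi\'c, Morin and Wood \cite{cdmw}, for which
we are not aware of any earlier power saving on graphs of bounded degree.

Our universal sets resemble a construction of Alon, Bukh and Sudakov \cite{abs} of small
sets that contain a translate of every $k$-element subset of a cyclic group. They
cut the digits of a number into $k$ blocks, and take the numbers in which some
block vanishes. There are few such numbers, and yet $k$ constraints can be met
simultaneously, because each constraint has a block of its own. Our vectors have
$\Delta$ blocks, two of which are required to be bounded, and each block serves a
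path-like subgraph of the graph being drawn. These subgraphs come from the work of
Alon and Capalbo \cite{ac07,ac08} on sparse universal graphs, where they are mapped
into the factors of a product of expanders (see \cite{density,chl} for later
developments). Since an Abelian Cayley graph of bounded degree cannot be a large
expander, we need a different way of keeping the vertices apart. The main step is
to show that intervals of integers can replace the expanders at the cost of only a
constant factor.

Edges of different lengths may be parallel, so part~\ref{vectorlower} of
Theorem~\ref{vectorthm} says nothing about slopes. Our next result shows that this
extra freedom is of limited use.
\begin{theorem}\label{lowerthm}
Let $\Delta\geq 5$, and put $\kappa=1/4$ if $\Delta=5$ and
$\kappa=1-\frac{2}{\Delta-2}$ if $\Delta\geq 6$. Almost every $\Delta$-regular
graph on $n$ vertices has slope number at least $n^{\kappa}/\log^6 n$.
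\end{theorem}
\noindent
This improves both bounds in \eqref{old} by a power of $n$ for every
$\Delta\geq 5$. Together with Theorem~\ref{upperthm} it determines the exponent of
$s_\Delta(n)$ up to an additive error of $O(1/\Delta^2)$.
\begin{corollary}\label{maincor}
For every fixed $\Delta\geq 6$,
\[
n^{1-\frac{2}{\Delta-2}-o(1)}\leq s_\Delta(n)\leq O\bigl(n^{1-\frac{2}{\Delta}}\bigr).
\]
\end{corollary}

The construction also applies to sums along the edges of a graph. Let $S(G)$ be
the least number of distinct sums $\ell(u)+\ell(v)$ with $uv\in E(G)$, over all
injective labelings $\ell\colon V(G)\to\Z$. Alon, Benjamini, Zakharov and
Zhukovskii \cite{abzz} proved that a random $\Delta$-regular graph needs
$\Omega(n^{1-2/\Delta})$ sums, whatever Abelian group supplies the labels. They
also showed that in a suitable group $n^{1-2/\Delta}(\log n)^{O(1)}$ sums suffice
for every graph of maximum degree $\Delta$. This is the closest precedent we know
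for Theorem~\ref{vectorthm}. For random regular graphs we remove the logarithmic
factor, and do so with integer labels.
\begin{theorem}\label{sumthm}
Let $\Delta\geq 3$ be fixed. If an $n$-vertex graph $G$ has a proper edge coloring
with $\Delta$ colors, then $S(G)=O(n^{1-2/\Delta})$. For even $n$, almost every
$\Delta$-regular graph $G$ on $n$ vertices satisfies $S(G)=\Theta(n^{1-2/\Delta})$.
\end{theorem}

There are four more sections. Section~\ref{sec:univ} contains the construction of
universal sets. Section~\ref{sec:sums} treats sums and the lower bound for edge
vectors, and Section~\ref{sec:slopes} proves Theorem~\ref{lowerthm}. We close with
some remarks on what remains open.

We write $[n]=\{1,\dotsc,n\}$. A statement holds for \emph{almost every}
$\Delta$-regular graph if the proportion of $\Delta$-regular graphs on $[n]$ that
satisfy it tends to $1$ as $n\to\infty$ with $\Delta n$ even. Logarithms are
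natural. The letters $C$ and $c$ denote positive constants that depend only on
$\Delta$ and may change from line to line. In the lower bounds $n$ is assumed to
be large.

\section{Universal sets of vectors}\label{sec:univ}
We begin with a lemma that does not mention graphs. Given $d$ orderings of an
$n$-element set, it spreads the set evenly over a cube of volume $O(n)$ in such a
way that the $i$-th coordinate changes slowly along the $i$-th ordering.

\begin{lemma}\label{spreadlem}
For every $d\geq 3$ there is an integer $K=K(d)$ with the following property. Let
$V$ be an $n$-element set and let $\pi_1,\dotsc,\pi_d\colon V\to[n]$ be bijections.
Then there is a map $f=(f_1,\dotsc,f_d)\colon V\to[0,4n^{1/d}]^d$ such that
\begin{enumerate}
\item[(a)] $\abs{f_i(u)-f_i(v)}\leq 4\abs{\pi_i(u)-\pi_i(v)}$ for all $u,v\in V$
and $i\in[d]$;
\item[(b)] for every $x\in\Z^d$, at most $K$ elements $v\in V$ satisfy
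$f(v)\in x+[0,1)^d$.
\end{enumerate}
\end{lemma}

The map is a sum of random piecewise linear functions, one for each dyadic scale.
We fix them from the coarsest scale to the finest, using the Local Lemma once per
scale. Iterating the Local Lemma with summable losses is a familiar device, used
for instance by Leighton, Maggs and Rao \cite{lmr}.

\begin{proof}
Let $J$ be the least integer with $2^J\geq n^{1/d}$. For $i\in[d]$,
$0\leq j\leq J$ and integers $t\geq 0$, let $\xi_{i,j,t}$ be independent random
variables, with $\xi_{i,j,t}$ uniform on $[0,2^j]$. We call $j$ the \emph{level} of
this variable. Let $\gamma_{i,j}$ be the function on $[0,\infty)$ that equals
$\xi_{i,j,t}$ at the point $t2^{3j/2}$ and is linear between consecutive such
points. Put
\[
f_i(v)=\sum_{j=0}^J\gamma_{i,j}(\pi_i(v)).
\]
The function $\gamma_{i,j}$ takes values in $[0,2^j]$, and its slopes are at most
$2^{-j/2}$ in absolute value. Since $2^{J+1}\leq 4n^{1/d}$ and
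$\sum_{j\geq 0}2^{-j/2}<4$, every outcome gives a map into the required cube that
satisfies (a). It remains to find an outcome that satisfies (b).

Say that a variable \emph{affects} $v$ if it has a non-zero coefficient in $f(v)$.
Each $v$ is affected by at most $2d$ variables of each level, and each variable of
level $j$ affects at most $3\cdot 2^{3j/2}$ elements. Furthermore,
$\gamma_{i,j}(\pi_i(v))$ is a convex combination of two variables, one of which has
coefficient at least $1/2$. Singling out this variable for each $i$, we see that
for every $x\in\Z^d$ and $0\leq j\leq J$,
\begin{equation}\label{anticonc}
\Pr\bigl[f(v)\in x+[0,1)^d \bigm| \text{all variables of levels other than }j\bigr]
\leq (2/2^{j})^d.
\end{equation}

Let $N(x)$ be the number of $v$ with $f(v)\in x+[0,1)^d$. For $0\leq j\leq J+1$ let
$E_j(x)$ be the conditional expectation of $N(x)$ given the variables of levels at
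least $j$. Then $E_0(x)=N(x)$, and \eqref{anticonc} gives
$E_{J+1}(x)\leq n(2/2^J)^d\leq 2^d$.

Suppose that the variables of levels above $j$ have been fixed, and that
$E_{j+1}(x)\leq M$ for all $x$, where $M\geq 1$. Write $R=2^j$. We claim that the
variables of level $j$ can be fixed so that, for all $x$,
\begin{equation}\label{step}
E_j(x)\leq
\begin{cases}
24^dM&\text{if }j<j_0,\\
(1+R^{-1/2})M&\text{if }j\geq j_0,
\end{cases}
\end{equation}
where $j_0$ depends only on $d$. Applying this for $j=J,\dotsc,0$ proves (b) for
any $K\geq 2^d\cdot 24^{dj_0}\prod_{j\geq 0}(1+2^{-j/2})$.

Let $h(v)\in\R^d$ be the part of $f(v)$ that comes from the levels above $j$, so
that $f(v)-h(v)\in[0,2R)^d$. Say that $v$ is \emph{near} $x\in\Z^d$ if
$\|h(v)-x\|_\infty\leq 2R$. Only elements near $x$ can contribute to $N(x)$, and
each element is near at most $(5R)^d$ points. An element near $x$ is certain to
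land in $x+[-2R,4R)^d$, which is a union of $(6R)^d$ unit cubes. Summing $E_{j+1}$
over these cubes shows that at most $(6R)^dM$ elements are near $x$.

Now write
\[
E_j(x)=\sum_{v\text{ near }x}p_v,
\]
where $p_v$ is the conditional probability that $f(v)\in x+[0,1)^d$. It is a
function of the variables of level $j$ that affect $v$. We have
$0\leq p_v\leq(4/R)^d$: this is trivial for $j=0$, and otherwise it follows from
\eqref{anticonc} applied to level $j-1$. Hence $E_j(x)\leq 24^dM$ for every
outcome, which is the first case of \eqref{step}.

For the second case, choose the variables of level $j$ at random. The mean of
$E_j(x)$ is then $E_{j+1}(x)\leq M$. Changing one variable $\xi$ changes $E_j(x)$
by at most $c_\xi$, where $c_\xi$ is $(4/R)^d$ times the number of elements near
$x$ that $\xi$ affects. As $d\geq 3$,
\[
\max_\xi c_\xi\leq 3\cdot 4^dR^{3/2-d}\leq 3\cdot 4^dR^{-3/2}
\qquad\text{and}\qquad
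\sum_\xi c_\xi\leq 2d\cdot 24^dM.
\]
Thus $\sum_\xi c_\xi^2\leq 6d\cdot 96^dMR^{-3/2}$. Let $B_x$ be the event that
$E_j(x)>(1+R^{-1/2})M$. By the bounded differences inequality \cite{mcd},
\[
\Pr[B_x]\leq\exp\Bigl(-\frac{2M^2R^{-1}}{\sum_\xi c_\xi^2}\Bigr)
\leq\exp\Bigl(-\frac{MR^{1/2}}{3d\cdot 96^d}\Bigr)=:p.
\]
Only the finitely many $x$ that have a near element need to be considered. The
event $B_x$ is determined by at most $2d(6R)^dM$ variables, and each variable is
involved in at most $3R^{3/2}(5R)^d$ of the events. So $B_x$ is mutually
independent of all but at most $D=6d\cdot 30^dMR^{2d+3/2}$ of the other events. If
$j_0$ is large enough in terms of $d$, then $ep(D+1)\leq 1$ for all $j\geq j_0$ and
all $M\geq 1$. By the Lov\'asz Local Lemma (see \cite{as}), some outcome avoids
every $B_x$. This proves \eqref{step}.
\end{proof}

The orderings are supplied by the following theorem of Alon and Capalbo. They
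cover the edges twice by $\Delta$ subgraphs that they call thin, and observe that
a thin graph is contained in the fourth power of a path on its vertex set. For even
$\Delta$ the statement also follows from Petersen's theorem on $2$-factors.

\begin{theorem}[Alon and Capalbo \cite{ac07}]\label{acthm}
Let $\Delta\geq 2$ and let $G$ be an $n$-vertex graph of maximum degree at most
$\Delta$. There are bijections $\pi_1,\dotsc,\pi_\Delta\colon V(G)\to[n]$ such that
every edge $uv$ satisfies $\abs{\pi_i(u)-\pi_i(v)}\leq 4$ for at least two
indices~$i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{vectorthm}, part~\ref{vectorupper}]
Put $m=\lfloor 4n^{1/\Delta}\rfloor$ and $q=K(\Delta)+\Delta$, and let
$e_1,\dotsc,e_q$ be the standard basis of $\R^q$. We first work in
$\Z^{\Delta+q}$, with the set of points
\[
P=\{0,\dotsc,m\}^\Delta\times\{e_1,\dotsc,e_q\}.
\]
Let $W$ consist of the vectors $(w,e_s-e_t)$ such that $s\neq t$,
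$w\in\{-m,\dotsc,m\}^\Delta$, and $\abs{w_i}\leq 16$ for at least two indices $i$.
Then
\[
\abs{W}\leq q^2\binom{\Delta}{2}33^2(2m+1)^{\Delta-2}\leq Cn^{1-2/\Delta}.
\]
Choose a linear map $T\colon\R^{\Delta+q}\to\R^2$ that is injective on $P$ and
sends every non-collinear triple of points of $P$ to a non-collinear triple. Such a
map exists, since it is enough that finitely many non-zero polynomials in the
entries of $T$ do not vanish. We show that $U=T(W)$ is $(n,\Delta)$-universal.

Let $G$ have $n$ vertices and maximum degree at most $\Delta$. Apply
Lemma~\ref{spreadlem} to the bijections of Theorem~\ref{acthm}, and let
$a(v)\in\{0,\dotsc,m\}^\Delta$ be obtained by rounding down each coordinate of
$f(v)$. By (a), every edge $uv$ satisfies $\abs{a_i(u)-a_i(v)}\leq 16$ for at least
two indices $i$. By (b), the map $a$ takes each value at most $K(\Delta)$ times. We
can therefore choose a coloring $\chi\colon V(G)\to[q]$ greedily so that two
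vertices get different colors whenever they are adjacent or have the same value of
$a$. Put
\[
p(v)=(a(v),e_{\chi(v)})\in P.
\]
The map $p$ is injective, and $p(u)-p(v)\in W$ for every edge $uv$.

Place each vertex $v$ at $T(p(v))$. These points are distinct, and all edge vectors
lie in $U$. Suppose that the segment representing an edge $uv$ contains a third
vertex $w$. By the choice of $T$, the points $p(u),p(v),p(w)$ are collinear. As $T$
is injective on their line, $p(w)$ lies strictly between $p(u)$ and $p(v)$. But
some coordinate of $p(u)-p(v)$ equals $1$, so there is no lattice point strictly
between them. Hence we have a drawing of $G$.
\end{proof}

\noindent\textbf{Remark. }The set $T(P)$ has $O(n)$ points and does not depend on
$G$. So all $n$-vertex graphs of maximum degree $\Delta$ can be drawn on one point
set of linear size, using one set of $O(n^{1-2/\Delta})$ slopes.

\section{Sums and differences}\label{sec:sums}
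The lower bounds in this section and the next compare the number of graphs that
have a good drawing with the number of all regular graphs. For fixed
$\Delta\geq 3$ and even $\Delta n$, there are at least $(cn)^{\Delta n/2}$
$\Delta$-regular graphs on $[n]$, and almost all of them are connected (see
\cite{bol}).

The \emph{sign pattern} of real polynomials $F_1,\dotsc,F_M$ at a point is the
vector in $\{-1,0,1\}^M$ of the signs of their values. As in \cite{bmw,pp,dsw}, we
bound the number of sign patterns by Warren's theorem \cite{warren}. In the version
that allows zeros (see \cite{tools}), it states that $M\geq D$ polynomials of degree
at most $\delta$ in $D$ variables have at most $(8e\delta M/D)^D$ sign patterns. For
$M<D$ there are trivially at most $3^D$ of them. We only need the following
consequence.

\begin{lemma}\label{warrenlem}
For $M,D,\delta\geq 1$, any $M$ real polynomials of degree at most $\delta$ in $D$
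variables have at most $(22\delta M)^D$ sign patterns.
\end{lemma}

For sums, the next lemma is a special case of the lower bound in \cite{abzz}. We
include a short proof that covers differences as well.

\begin{lemma}\label{labellem}
Fix $\Delta\geq 3$ and a sign $\epsilon\in\{-1,1\}$. For almost every
$\Delta$-regular graph $G$ on $[n]$ and every injective $\ell\colon[n]\to\R$, the
expression $\ell(u)+\epsilon\ell(v)$ takes at least $cn^{1-2/\Delta}$ values on
ordered pairs of adjacent vertices.
\end{lemma}
\begin{proof}
Let $k\leq n/\log n$. We count the connected $\Delta$-regular graphs that have a
labeling for which all the values lie in some set $\{z_1,\dotsc,z_k\}$. Record a
spanning tree rooted at the vertex $1$. For each vertex $u$ with parent $v$, record
an index $i$ with $\ell(u)+\epsilon\ell(v)=z_i$. There are at most $n^{n-2}k^{n-1}$
possibilities. This record expresses every $\ell(u)$ as a linear form in
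$\ell(1),z_1,\dotsc,z_k$.

Next record the sign pattern of the $n^2k$ linear forms
$\ell(u)+\epsilon\ell(v)-z_i$. By Lemma~\ref{warrenlem} there are at most
$(22n^2k)^{k+1}\leq C^n$ possibilities. The pattern determines the pairs $(u,v)$
for which one of the forms vanishes, and there are at most $nk$ such pairs because
$\ell$ is injective. The $t=(\Delta/2-1)n+1\geq n/2$ edges outside the tree are
among these pairs, so they can be chosen in at most $\binom{nk}{t}\leq(6k)^t$ ways.

Altogether there are at most $C^nn^nk^{\Delta n/2}$ graphs. If
$k=\lfloor c'n^{1-2/\Delta}\rfloor$ with $c'>0$ small enough, this is a vanishing
fraction of all $\Delta$-regular graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vectorthm}, part~\ref{vectorlower}]
Project the drawing to a line so that the vertices remain distinct, and apply
Lemma~\ref{labellem} with $\epsilon=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sumthm}]
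Let $M_1,\dotsc,M_\Delta$ be the color classes of a proper edge coloring of $G$.
Let $G_i$ be the spanning subgraph with edge set $M_i\cup M_{i+1}$, with indices
taken modulo $\Delta$. Every edge lies in two of these graphs, and each $G_i$ is a
disjoint union of paths and even cycles. Hence there is a map
$\epsilon_i\colon V(G)\to\{-1,1\}$ that takes opposite values at the ends of each
edge of $G_i$. There is also a bijection $\pi_i\colon V(G)\to[n]$ under which the
ends of each edge of $G_i$ differ by at most $2$: list the components one after
another, writing a cycle $v_1v_2\dotsc v_s$ in the order
$v_1,v_s,v_2,v_{s-1},\dotsc$.

Apply Lemma~\ref{spreadlem} to these bijections. As before, put $K=K(\Delta)$ and
$m=\lfloor 4n^{1/\Delta}\rfloor$, and round $f$ down to
$a\colon V(G)\to\{0,\dotsc,m\}^\Delta$. Choose
$\chi\colon V(G)\to\{0,\dotsc,K-1\}$ that is injective on each fiber of $a$, and
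define
\[
b_i(v)=\epsilon_i(v)a_i(v),\qquad
\ell(v)=\chi(v)+K\sum_{i=1}^\Delta b_i(v)(2m+1)^{i-1}.
\]
The integer $\ell(v)$ determines $\chi(v)$ and the digits $b_i(v)\in[-m,m]$. It
therefore determines $a(v)$, and so $\ell$ is injective. If $uv$ is an edge of
$G_i$, then $\abs{b_i(u)+b_i(v)}=\abs{a_i(u)-a_i(v)}\leq 8$. Thus for every edge
two of the digit sums are bounded, and
\[
S(G)\leq 2K\binom{\Delta}{2}17^2(4m+1)^{\Delta-2}\leq Cn^{1-2/\Delta}.
\]
For even $n$, almost every $\Delta$-regular graph has a proper edge coloring with
$\Delta$ colors, by a theorem of Robinson and Wormald \cite{rw}. The matching lower
bound is Lemma~\ref{labellem} with $\epsilon=1$.
\end{proof}

\section{Graphs that need many slopes}\label{sec:slopes}
The bounds in \eqref{old} treat all $2n$ coordinates of a drawing as variables in
Warren's theorem. We use that theorem only for the slopes and for the coordinates
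of a small sample of vertices. A vertex with many possible neighbors is located by
the lines through the sample, and the Szemer\'edi--Trotter theorem limits the
number of such locations. The coordinates of the remaining vertices enter our
equations linearly, and the next lemma takes advantage of this.

\begin{lemma}\label{linearlem}
Let $F_1,\dotsc,F_M$ be polynomials of degree at most $\delta$ in
$(z,y)\in\R^D\times\R^N$, each of degree at most $1$ in $y$. Suppose that at most
$M_0$ of them involve $y$. Then the number of their sign patterns is at most
\[
3^N\binom{M_0+N}{N}\bigl(22\delta(N+1)(M+1)\bigr)^{D+1}.
\]
\end{lemma}
\begin{proof}
For $N=0$ this follows from Lemma~\ref{warrenlem}, so let $N\geq 1$. Let $s$ be the
sign pattern at a point $(z,y)$, and let $\eta>0$ be smaller than every non-zero
value $\abs{F_i(z,y)}$. Consider the polyhedron of all $y'\in\R^N$ such that
\[
F_i(z,y')=0\quad\text{when }s_i=0,\qquad\qquad
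s_iF_i(z,y')\geq\eta\quad\text{when }s_i\neq 0.
\]
It is non-empty, and the sign pattern equals $s$ throughout it. A minimal non-empty
face of it is an affine subspace, defined by some of the equations
$F_i(z,y')=s_i\eta$. We may take these equations to have linearly independent
linear parts, so that in particular each of them involves $y'$. Add equations of
the form $y'_t=0$ to obtain a non-singular system of $N$ equations. Its solution
$y^*$ lies in the polyhedron.

The system is specified by the choice of $N$ of the at most $M_0+N$ available
left-hand sides, together with the signs $s_i$. This gives at most
$3^N\binom{M_0+N}{N}$ systems. Fix one of them. By Cramer's rule,
$y^*=(P_1,\dotsc,P_N)/P_0$, where $P_0,\dotsc,P_N$ are polynomials in $(z,\eta)$ of
degree at most $\delta N$. Each $P_0F_i(z,y^*)$ is then a polynomial in $(z,\eta)$
of degree at most $\delta(N+1)$. The signs of these $M$ polynomials and of $P_0$
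determine $s$, and Lemma~\ref{warrenlem} completes the proof.
\end{proof}

We use the Szemer\'edi--Trotter theorem \cite{st} in the following form: given $L$
lines in the plane and $w\geq 2$, the number of points that lie on at least $w$ of
the lines is $O(L^2/w^3+L/w)$.

\begin{lemma}\label{countlem}
Let $\Delta\geq 5$, $\mu=\max(2,\Delta/2-1)$ and $2\leq k\leq n/\log n$. The number
of $\Delta$-regular graphs on $[n]$ with slope number at most $k$ is at most
\[
\bigl(Cn^2k^{\mu}(\log n)^{1+3\Delta/2}\bigr)^n.
\]
\end{lemma}
\begin{proof}
Write $\lambda=\log n$. Let $G$ be such a graph, drawn with at most $k$ slopes, and
let $(x_v,y_v)$ be the position of the vertex $v$. After a rotation we may assume
that the numbers $x_v$ are distinct. Choose distinct reals
$\sigma_1,\dotsc,\sigma_k$ that include the slopes of all edges, and call a line
\emph{admissible} if it has one of these slopes. Let $\rho(v)$ be the number of
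admissible lines through $v$ that contain another vertex.

For a set $Q$ of vertices, let $r(v)$ be the number of admissible lines through $v$
that meet $Q$. Suppose that each vertex is put into $Q$ independently with
probability $1/\lambda$. Distinct lines through $v$ have no other vertex in common,
so $r(v)$ stochastically dominates a binomial variable with parameters $\rho(v)$
and $1/\lambda$. If $\rho(v)\geq\lambda^3$, then by the Chernoff bound
$r(v)<\rho(v)/(2\lambda)$ has probability at most $e^{-\lambda^2/8}=o(1/n)$. Also,
$\abs{Q}\leq 2n/\lambda$ with probability at least $1/2$. Adding vertices to $Q$
does not decrease $r$. We can therefore fix a set $Q$ of exactly
$q=\lceil 2n/\lambda\rceil$ vertices such that
$\rho(v)\leq\max(\lambda^3,2\lambda r(v))$ for every $v$.

Let $w(v)$ be the largest power of $2$ that does not exceed $\max(1,r(v))$. Then
$r(v)<2w(v)$, and so
\begin{equation}\label{rhobound}
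1\leq w(v)\leq k\qquad\text{and}\qquad\rho(v)\leq\lambda^3w(v).
\end{equation}
Call $v$ \emph{anchored} if $w(v)\geq 2$, and \emph{loose} otherwise. Let
$z\in\R^D$ list the coordinates of the points of $Q$ and the slopes, where
$D=2q+k=O(n/\lambda)$. Note that $n^{O(D)}\leq C^n$. We now describe $G$ in five
steps, bounding at each step the number of possibilities given the earlier ones.

\medskip\noindent
\emph{Step 1: the function $w$.} There are at most $(2\lambda)^n$ possibilities.

\medskip\noindent
\emph{Step 2: the arrangement of admissible lines through $Q$.} Give the name
$(a,i)\in[q]\times[k]$ to the line of slope $\sigma_i$ through the $a$-th point of
$Q$. A line may have several names. A \emph{crossing} is a point where two of these
lines of different slopes meet, and it is named by the corresponding pair of names.
Whether a named line passes through a named crossing is decided by the vanishing of
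a $3\times 3$ determinant, which is a polynomial of degree at most $3$ in $z$.
Record the sign pattern of all these determinants. By Lemma~\ref{warrenlem} there
are at most $(66(qk)^3)^D\leq C^n$ possibilities.

The pattern tells us which names denote the same crossing, namely those incident
with the same named lines. It also tells us how many distinct lines pass through
each crossing, since this is the number of indices $i$ that occur in their names.

\medskip\noindent
\emph{Step 3: the anchored vertices.} An anchored vertex $v$ is a crossing that
lies on at least $w(v)$ lines of the arrangement. There are at most $nk$ lines, and
$w(v)^2\leq nk$. By the Szemer\'edi--Trotter theorem the number of such crossings
is at most $Cn^2k^2/w(v)^3$. Record the lexicographically first name of the
crossing at which $v$ lies. By Step~2, there are at most $Cn^2k^2/w(v)^3$
possibilities for each anchored $v$.

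\medskip\noindent
\emph{Step 4: order and alignment.} Record the signs of all the quantities
\begin{equation}\label{quantities}
x_u-x_v\qquad\text{and}\qquad y_u-y_v-\sigma_i(x_u-x_v),
\end{equation}
where $u<v$ and $i\in[k]$. Step~3 expresses each coordinate of an anchored vertex
as a polynomial in $z$ of degree at most $3$, divided by a non-zero difference
$\sigma_i-\sigma_j$. Substitute these expressions into \eqref{quantities}, and
multiply each quantity by the squares of the at most two denominators that occur
in it. This preserves the signs. If there are $h$ loose vertices, we obtain
polynomials of bounded degree in $z$ and in the $N=2h$ coordinates of the loose
vertices, of degree at most $1$ in the latter. There are at most $n^2(k+1)$
polynomials, and at most $M_0=hn(k+1)$ of them involve a loose vertex. Since
$\binom{M_0+N}{N}\leq(3nk)^{2h}$, Lemma~\ref{linearlem} shows that the number of
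possibilities is at most
\[
C^n(nk)^{2h}=C^n\prod_{v\text{ loose}}\frac{n^2k^2}{w(v)^3}.
\]

\medskip\noindent
\emph{Step 5: the edges.} The signs in Step~4 give the left-to-right order of the
vertices, and tell us which vertices share a line of slope $\sigma_i$. They thus
determine the graph $\Gamma$ in which two vertices are adjacent if they are
consecutive on an admissible line. No edge of $G$ passes through a vertex, so
$G\subset\Gamma$. By \eqref{rhobound}, the degree of $v$ in $\Gamma$ is at most
$2\lambda^3w(v)$.

Charge each edge of $G$ to an end at which $w$ is smaller, breaking ties
arbitrarily, and let $t(v)$ be the number of edges charged to $v$. As $G$ is
$\Delta$-regular,
\[
\prod_v w(v)^{t(v)}=\prod_{uv\in E(G)}\min(w(u),w(v))
\leq\prod_{uv\in E(G)}\sqrt{w(u)w(v)}=\prod_v w(v)^{\Delta/2}.
\]
Record the function $t$, and then the edges charged to each vertex. The number of
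possibilities is at most
$(\Delta+1)^n(2\lambda^3)^{\Delta n/2}\prod_v w(v)^{\Delta/2}$.

\medskip
For a fixed $w$, Steps 2--5 together have at most
\[
C^n\lambda^{3\Delta n/2}\prod_v n^2k^2w(v)^{\Delta/2-3}
\]
possibilities. Since $1\leq w(v)\leq k$, we have $k^2w(v)^{\Delta/2-3}\leq k^\mu$
for every $v$. Multiplying by the number of possibilities in Step~1 gives the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowerthm}]
With $\mu$ as in Lemma~\ref{countlem} we have $\kappa\mu=\Delta/2-2$. Moreover
$6\mu\geq 2+3\Delta/2$ for every $\Delta\geq 5$. Taking
$k=\lfloor n^\kappa/\log^6n\rfloor$, we find that at most
$(Cn^{\Delta/2}/\log n)^n$ of the $\Delta$-regular graphs on $[n]$ have slope
number at most $k$. This is a vanishing fraction of $(cn)^{\Delta n/2}$.
\end{proof}

\noindent
Corollary~\ref{maincor} follows from Theorems~\ref{upperthm} and~\ref{lowerthm},
after adding an isolated vertex when $\Delta n$ is odd.

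\section{Concluding remarks}
We have found the order of magnitude of the number of edge vectors needed for
graphs of maximum degree $\Delta$. For slopes a gap remains, and we have not been
able to close it.
\begin{problem}
For $\Delta\geq 6$, where between $1-\frac{2}{\Delta-2}$ and $1-\frac{2}{\Delta}$
does the exponent of $s_\Delta(n)$ lie?
\end{problem}
\noindent
By part~\ref{vectorlower} of Theorem~\ref{vectorthm}, an improvement of the upper
bound would require drawings in which many parallel edges have different lengths.
For $\Delta=5$ our exponents are $1/4$ and $3/5$. For $\Delta=4$,
Theorem~\ref{upperthm} gives $s_4(n)=O(\sqrt n)$, but our methods do not decide
the well-known question of whether $s_4(n)$ is bounded.

The edge coloring in Theorem~\ref{sumthm} is used to make the path-like subgraphs
bipartite, so that differences can be turned into sums by changing signs. By
Vizing's theorem, every graph of maximum degree $\Delta\geq 2$ therefore satisfies
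$S(G)=O(n^{1-2/(\Delta+1)})$. It would be interesting to know whether
$O(n^{1-2/\Delta})$ integer sums always suffice when $\Delta\geq 3$.

\begin{thebibliography}{99}

\bibitem{tools}
N.~Alon, Tools from higher algebra, in: \emph{Handbook of Combinatorics},
Elsevier, 1995, 1749--1783.

\bibitem{abzz}
N.~Alon, I.~Benjamini, G.~Zakharov and M.~Zhukovskii, Sums along the edges of
bounded degree graphs, preprint, 2025.

\bibitem{abs}
N.~Alon, B.~Bukh and B.~Sudakov, Discrete Kakeya-type problems and small bases,
\emph{Israel J. Math.} 174 (2009), 285--301.

\bibitem{ac07}
N.~Alon and M.~Capalbo, Sparse universal graphs for bounded-degree graphs,
\emph{Random Structures Algorithms} 31 (2007), 123--133.

\bibitem{ac08}
N.~Alon and M.~Capalbo, Optimal universal graphs with deterministic embedding,
\emph{Proc. 19th ACM-SIAM Symposium on Discrete Algorithms} (2008), 373--378.

\bibitem{density}
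N.~Alon, N.~Dodson, C.~Jackson, R.~McCarty, R.~Nenadov and L.~Southern,
Universality for graphs with bounded density, arXiv:2311.05500.

\bibitem{as}
N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{bmw}
J.~Bar\'at, J.~Matou\v{s}ek and D.~R.~Wood, Bounded-degree graphs have arbitrarily
large geometric thickness, \emph{Electron. J. Combin.} 13 (2006), R3.

\bibitem{bol}
B.~Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{cdmw}
P.~Carmi, V.~Dujmovi\'c, P.~Morin and D.~R.~Wood, Distinct distances in graph
drawings, \emph{Electron. J. Combin.} 15 (2008), R107.

\bibitem{chl}
W.~Chen, J.~Hou and S.~Liu, Optimal spanning universal hypergraphs for bounded
density, arXiv:2612.16442.

\bibitem{dsw}
V.~Dujmovi\'c, M.~Suderman and D.~R.~Wood, Graph drawings with few slopes,
\emph{Comput. Geom.} 38 (2007), 181--193.

\bibitem{kppt}
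B.~Keszegh, J.~Pach, D.~P\'alv\"olgyi and G.~T\'oth, Drawing cubic graphs with at
most five slopes, \emph{Comput. Geom.} 40 (2008), 138--147.

\bibitem{lmr}
F.~T.~Leighton, B.~M.~Maggs and S.~B.~Rao, Packet routing and job-shop scheduling
in $O(\text{congestion}+\text{dilation})$ steps, \emph{Combinatorica} 14 (1994),
167--186.

\bibitem{mcd}
C.~McDiarmid, On the method of bounded differences, in: \emph{Surveys in
Combinatorics 1989}, Cambridge University Press, 148--188.

\bibitem{mp}
P.~Mukkamala and D.~P\'alv\"olgyi, Drawing cubic graphs with the four basic slopes,
in: \emph{Graph Drawing 2011}, Lecture Notes in Comput. Sci. 7034, Springer,
254--265.

\bibitem{pp}
J.~Pach and D.~P\'alv\"olgyi, Bounded-degree graphs can have arbitrarily large
slope numbers, \emph{Electron. J. Combin.} 13 (2006), N1.

\bibitem{rw}
R.~W.~Robinson and N.~C.~Wormald, Almost all regular graphs are Hamiltonian,
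\emph{Random Structures Algorithms} 5 (1994), 363--374.

\bibitem{st}
E.~Szemer\'edi and W.~T.~Trotter, Extremal problems in discrete geometry,
\emph{Combinatorica} 3 (1983), 381--392.

\bibitem{wc}
G.~A.~Wade and J.-H.~Chu, Drawability of complete graphs using a minimal slope set,
\emph{Comput. J.} 37 (1994), 139--142.

\bibitem{warren}
H.~E.~Warren, Lower bounds for approximation by nonlinear manifolds,
\emph{Trans. Amer. Math. Soc.} 133 (1968), 167--178.

\end{thebibliography}

\end{document}
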